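\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\check K}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[$C^*$-algebras and affine maps]{The $C^*$-algebra of an affine map on a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $C^*$-algebra of every strongly transitive affine local homeomorphism of an infinite compact metrizable group. The algebra is always classifiable, and we give a formula for its Elliott invariant which includes the solution of the extension problem in $K$-theory. We also show that a non-injective strongly transitive local homeomorphism of a compact metric space has a purely infinite $C^*$-algebra, whatever the dimension of the space.
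\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to identify all the simple $C^*$-algebras which the construction of Renault, Deaconu and Anantharaman-Delaroche, \cite{Re}, \cite{De}, \cite{An}, produces from surjective affine local homeomorphisms of infinite compact metrizable groups. Andersen and Thomsen solved this problem in \cite{AT} for tori of dimension at most three, and they pointed to other compact abelian groups as a natural next step. Here the group may have any dimension, finite or infinite, and it need not be connected or abelian. The main result, Theorem \ref{main}, says that the algebra is always classifiable and gives its Elliott invariant by an algebraic formula.

For tori of higher dimension the $K$-groups are already known in terms of exterior powers of the linear part. See Exel, an Huef and Raeburn, \cite{EHR}, for dilation matrices, Cuntz and Vershik, \cite{CV}, for exact endomorphisms, and Reihani, \cite{Rei}, for homeomorphisms. Cuntz and Vershik also obtain pure infiniteness and a six-term exact sequence for exact endomorphisms of all compact metrizable abelian groups. Two obstacles separate these results from a complete answer.

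The first is classifiability. Carlsen and Thomsen, \cite{CT}, building on \cite{Th}, showed that the algebra of a non-injective strongly transitive local homeomorphism is purely infinite when the space has finite covering dimension. The recent dynamical proof by Geffen, Hua and Kranz, \cite[Corollary C]{GHK}, has the same hypothesis. We remove it in Theorem \ref{pi}, which holds for all compact metric spaces. We then specialise to groups and characterise strong transitivity in Theorem \ref{st}. It turns out to force the identity component to be abelian, and to force unique ergodicity when the map is injective.

The second obstacle is that the six-term sequence determines the $K$-groups only up to an extension. On a torus the extension splits, but in general it does not. A similar phenomenon is known from the noncommutative solenoids of Latr\'emoli\`ere and Packer, \cite{LaP}. We compute the extension in Theorem \ref{K} by means of differential $K$-theory. Its class is the sum of a contraction with the translation part and a term of order two coming from the linear part. The latter is reminiscent of the characteristic classes of Charlap and Vasquez, \cite{ChV}, and Example \ref{kappaex} shows that it cannot be left out.

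The results are collected in Section \ref{last}. There we also answer the question, raised after Corollary 3.4 in \cite{AT}, whether the algebra of a non-injective strongly transitive affine map depends only on the linear part when the group is disconnected. It does when the map is exact, and when the identity component is a torus. In general it does not: on a two-dimensional abelian group a single linear part can give continuum many different algebras.

\section{Algebras from local homeomorphisms}

\subsection{The definition}\label{def}

Let $X$ be an infinite compact metric space and $T:X\to X$ a surjective local homeomorphism. We write $A_T=C^*_r(\Gamma_T)$ for the $C^*$-algebra of the \'etale groupoid
$$
\Gamma_T=\{(x,n-m,y):\ n,m\geq 0,\ T^nx=T^my\}.
$$
It is unital, separable and nuclear and satisfies the UCT, \cite[Corollary 2.4]{AT}. If $T$ is injective, $A_T=C(X)\rtimes\Z$. The map $T$ is \emph{strongly transitive} if every non-empty open set $U$ satisfies $\bigcup_{i=0}^LT^i(U)=X$ for some $L$, and \emph{exact} if every such $U$ satisfies $T^L(U)=X$ for some $L$. Strong transitivity by itself implies surjectivity, and it is equivalent to simplicity of $A_T$, \cite{DS}.

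Let $E\subseteq A_T$ consist of the continuous functions on $\{(y,1,Ty):y\in X\}$. We regard them as functions of $y$. For $\xi,\eta\in E$ and $f\in C(X)$ we have
$$
f\xi(y)=f(y)\xi(y),\qquad \xi f(y)=\xi(y)f(Ty),\qquad \xi^*\eta(x)=\sum_{Ty=x}\overline{\xi(y)}\eta(y).
$$
The algebra $A_T$ is the Cuntz--Pimsner algebra of this correspondence, \cite[Section 2.3]{AT}.

\subsection{Pure infiniteness}

For an open set $U\subseteq X$, let $[U]$ be the class in the Cuntz semigroup of $A_T$ of a function $f\geq0$ in $C(X)$ with $\{f>0\}=U$. This is monotone in $U$, and $[U\cup U']\leq[U]+[U']$.

Assume that $T$ is not injective. Fix a non-empty open set $O$ and continuous maps $\sigma_1,\sigma_2:O\to X$ with disjoint images such that $T\circ\sigma_i=\id$. The images are open. Put
$$
Z(U)=\sigma_1^{-1}(U)\cap\sigma_2^{-1}(U).
$$

\begin{lemma}\label{split}
$[T(U)]+[Z(U)]\leq[U]$ for every open set $U$.
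\end{lemma}

\begin{proof}
Choose $f,\chi\geq0$ in $C(X)$ with $\{f>0\}=U$ and $\{\chi>0\}=O$. Define $\eta_0$ by
$$
\eta_0(\sigma_1x)=\chi(x)f(\sigma_2x)^2,\qquad \eta_0(\sigma_2x)=-\chi(x)f(\sigma_1x)^2\qquad(x\in O),
$$
and $\eta_0=0$ elsewhere. If $y$ is a boundary point of $\sigma_i(O)$, then $Ty\notin O$, so $\eta_0$ is continuous. Let $\xi_0\in E$ be the constant function $1$, and set $\xi=f\xi_0$ and $\eta=f\eta_0$. Then $\xi^*\eta=0$. Hence $\xi\xi^*$ and $\eta\eta^*$ are orthogonal elements of $fA_Tf$, and $[\xi^*\xi]+[\eta^*\eta]\leq[f]$. Finally, $\{\xi^*\xi>0\}=T(U)$ and $\{\eta^*\eta>0\}=Z(U)$.
\end{proof}

\begin{thm}\label{pi}
Let $T$ be a strongly transitive, non-injective local homeomorphism of a compact metric space $X$. Then $A_T$ is simple and purely infinite.
\end{thm}

\begin{proof}
We first show that $[X]\leq[U]$ for every non-empty open set $U$. Put $U_k=T^k(U)$. Repeated use of Lemma \ref{split} gives
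\begin{equation}\label{sum}
\sum_{k=0}^{K}[Z(U_k)]\leq[U]\qquad\text{for all }K.
\end{equation}
Choose $L$ and $\ell$ such that $\bigcup_{k=0}^LU_k=X=\bigcup_{j=0}^{\ell-1}T^j(O)$. Set $n=(L+1)\ell$ and
$$
k(j)=n-1-j+L-\lfloor j/\ell\rfloor,\qquad 0\leq j<n.
$$
These numbers are non-negative and distinct. We claim that
\begin{equation}\label{cover}
X=\bigcup_{j=0}^{n-1}T^j\bigl(Z(U_{k(j)})\bigr).
\end{equation}

Suppose that $x_0$ is not in the union. We construct $x_1,\dots,x_n$ with $Tx_{j+1}=x_j$, in $L+1$ stretches of length $\ell$. Let $0\leq i\leq L$ and assume that we have reached $x_{i\ell}$. By the choice of $\ell$ we can continue so that $x_j\in O$ for some $j$ with $i\ell\leq j<(i+1)\ell$. Since $T^jx_j=x_0$, we have $x_j\notin Z(U_{k(j)})$. We can therefore choose $x_{j+1}\in\{\sigma_1x_j,\sigma_2x_j\}$ outside $U_{k(j)}$. Then continue arbitrarily to $x_{(i+1)\ell}$.

For this $j$ we have $x_{j+1}=T^{n-1-j}x_n$ and $U_{k(j)}=T^{n-1-j}(U_{L-i})$, so $x_n\notin U_{L-i}$. This holds for $i=0,\dots,L$, contradicting the choice of $L$. Thus \eqref{cover} holds. Since $[T^j(W)]\leq[W]$ for open $W$ by Lemma \ref{split}, it follows from \eqref{sum} and \eqref{cover} that $[X]\leq[U]$.

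Next, $\Gamma_T$ is topologically principal. Indeed, if $T^p=T^q$ on a non-empty open set $W$ and $p>q$, then $T^{p-q}$ is the identity on the forward images of $T^q(W)$. These cover $X$, so $T$ would be injective. By Baire's theorem the points with trivial isotropy are therefore dense. It follows from \cite[Lemma 3.2]{BCS} that every non-zero positive $d\in A_T$ dominates a non-zero positive element of $C(X)$ in the sense of Cuntz. Hence $1\precsim d$ for all such $d$. As $A_T\neq\mathbb C$, the theorem follows.
\end{proof}

\section{Strongly transitive affine surjections on compact groups}

From now on $H$ is a compact metrizable group with identity component $H^0$, and
$$
T(x)=\lambda\alpha(x).
$$
Here $\lambda\in H$, and the \emph{linear part} $\alpha$ is a continuous surjective endomorphism whose kernel has finite order $N$. These maps are precisely the surjective affine local homeomorphisms of $H$. Note that $T^n(xy)=T^n(x)\alpha^n(y)$.

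Let $\Delta=\bigcup_n\ker\alpha^n$, let $H_e$ be its closure, and put $H_\infty=H/H_e$. Since $\alpha(H_e)=H_e\supseteq\ker\alpha$, the map $T$ induces an affine homeomorphism $T_\infty$ of $H_\infty$. The next lemma elaborates on the argument of \cite[Proposition 2.9]{AT}.

\begin{lemma}\label{factor}
\begin{enumerate}
\item[a)] $T$ is strongly transitive if and only if $T_\infty$ is minimal.
\item[b)] $T$ is exact if and only if $H_e=H$, and then $T$ is conjugate to $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties pass to factors. A strongly transitive homeomorphism is minimal, and an exact homeomorphism acts on a single point. This gives the two `only if' statements.

Let $U$ be open and non-empty. If $T_\infty$ is minimal, there is an $L$ such that the open sets $T^i(U)H_e=T^i(U)\Delta$, $0\leq i\leq L$, cover $H$. By compactness $H=\bigcup_{i\leq L}T^i(U)\ker\alpha^n$ for some $n$. Applying $T^n$ gives $H=\bigcup_{i\leq L}T^{n+i}(U)$. If $H_e=H$ we can take $L=0$, so $T$ is exact.

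For $k\in\ker\alpha^n$ the element $x=k\alpha(k)\cdots\alpha^{n-1}(k)$ satisfies $x\alpha(x)^{-1}=k$. Hence the compact set $\{x\alpha(x)^{-1}:x\in H\}$ contains $H_e$. If $H_e=H$, there is an $x_0$ with $x_0\alpha(x_0)^{-1}=\lambda$, and then $T(x_0y)=x_0\alpha(y)$ for all $y$.
\end{proof}

For connected abelian groups the structure of minimal affine homeomorphisms goes back to Hoare and Parry, \cite{HP}. In the general case we use a theorem of Kitchens and Schmidt, \cite[Section 3]{KS}: \emph{if $F$ is a compact Lie group, every decreasing sequence of closed shift-invariant subgroups of $F^{\Z}$ is eventually constant.}

\begin{lemma}\label{minimal}
Let $S$ be a minimal affine homeomorphism, with linear part $\alpha$, of a compact metrizable group $Y$. Let $K$ be a closed normal subgroup such that $Y/K$ is a Lie group, and put $L=Y/\bigcap_{i\in\Z}\alpha^i(K)$. Then $m=\#(L/L^0)$ is finite, $L^0$ is a finite-dimensional torus, and $\alpha^m$ acts unipotently on the dual of $L^0$.
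\end{lemma}

\begin{proof}
The map $y\mapsto(\alpha^i(y)K)_i$ embeds $L$ in $(Y/K)^\Z$, so $L$ satisfies the descending chain condition on closed $\alpha$-invariant subgroups.

\emph{Step 1: $L/L^0$ is finite.} Take open normal subgroups $J_n$ decreasing to $L^0$. By the chain condition, $\bigcap_i\alpha^i(J)=L^0$ for some $J=J_n$. Thus $y\mapsto(\alpha^i(y)J)_i$ identifies $L/L^0$ with a closed shift-invariant subgroup $\Sigma$ of $(L/J)^\Z$. The map $y\mapsto(S^i(y)J)_i$ conjugates the action of $S$ on $L/L^0$ to the shift on the coset $\Sigma'=(S^i(1)J)_i\,\Sigma$.

Let $\Sigma_\ell$ be the group of sequences all of whose blocks of length $\ell$ occur in $\Sigma$. These groups decrease to $\Sigma$, so $\Sigma=\Sigma_\ell$ for some $\ell$. Consequently a sequence lies in $\Sigma'$ as soon as all its blocks of length $\ell$ occur in $\Sigma'$. Thus $\Sigma'$ is a shift of finite type and has a periodic point. Being minimal, it is finite. It follows that $S$ permutes the $m$ components of $L$ cyclically, and that $S^m$ is a minimal affine map of $L^0$.

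\emph{Step 2: $L^0$ is abelian.} Modulo its centre, $L^0$ is a product of centre-free connected simple Lie groups, \cite[Theorem 9.24]{HM}, and $\alpha^m$ permutes them. Suppose that the product is non-trivial. The product over one orbit is then a non-trivial minimal factor of $(L^0,S^m)$. If the orbit is infinite, the map has the form $(y_i)_{i\in\Z}\mapsto(\lambda_i\alpha^m(y_{i-1}))_{i\in\Z}$, and recursion in both directions from $y_0=1$ produces a fixed point. If the orbit is finite, we have a minimal isometry of a compact connected semisimple Lie group with its Killing metric. The closure of its powers is a compact abelian Lie group acting transitively, so the semisimple group is homeomorphic to a torus. This is impossible since its fundamental group is finite.

\emph{Step 3.} Let $G$ be the dual of $L^0$ and $t$ the automorphism dual to $\alpha^m$. The chain condition makes $G$ a finitely generated module over the Laurent polynomials in the dual of $\alpha$, and hence a Noetherian $\Z[t^{\pm1}]$-module. Choose $k$ with $\ker(t-1)^k=\ker(t-1)^{k+1}$. Then $t-1$ is injective on $G'=(t-1)^kG$. By duality $x\mapsto x\alpha^m(x)^{-1}$ is surjective on the factor $\widehat{G'}$, so $S^m$ has a fixed point there. Minimality gives $G'=0$. Thus $t$ is unipotent and $G$ is a finitely generated group.
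\end{proof}

\begin{thm}\label{st}
$T$ is strongly transitive if and only if $H_\infty$ is the inverse limit of a sequence of quotients $L$ by closed normal $\alpha$-invariant subgroups, each with the following properties.
\begin{enumerate}
\item[1)] $L$ is a Lie group, $L^0$ is a torus, and $T$ permutes the $m$ components of $L$ cyclically.
\item[2)] $\alpha^m$ acts unipotently on the dual of $L^0$, and no non-trivial $\alpha^m$-invariant character of $L^0$ annihilates $T^m(1)$.
\end{enumerate}
In that case $H^0$ is abelian and $T_\infty$ is uniquely ergodic.
\end{thm}

\begin{proof}
A unipotent affine map of a torus is minimal if and only if no non-trivial invariant character annihilates its translation part, \cite[Theorem 4]{HP}, and it is then uniquely ergodic, \cite[Theorem 4]{Pa}. Given 1), the map induced on $L$ is minimal, or uniquely ergodic, exactly when $T^m$ is so on $L^0$. Both properties pass to inverse limits. Since $H_\infty$ is an inverse limit of Lie groups, the equivalence and the unique ergodicity follow from Lemmas \ref{factor} and \ref{minimal}.

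By 1) the image of $H^0$ in $H_\infty$ is abelian, so $[H^0,H^0]\subseteq H_e$. The connected group $H^0$ centralises each of the finite normal subgroups $\ker\alpha^n$, and hence $H_e$. Thus $H^0$ is nilpotent. Its Lie quotients are then tori, so it is abelian.
\end{proof}

\section{K-theory calculations}

In this section we assume that $H^0$ is abelian, but not that $T$ is strongly transitive. Let $G=\Hom(H^0,\R/\Z)$ be the dual of $H^0$; it is countable and torsion-free. Since $\alpha(H^0)=H^0$, the endomorphism $\phi(g)=g\circ\alpha$ of $G$ is injective, and $N_0=[G:\phi G]=\#(H^0\cap\ker\alpha)$. Let $\bar T$ be the map induced by $T$ on $P=H/H^0$.

\subsection{The algebraic data}\label{data}

Write $H=\varprojlim H_n$, where the $H_n$ are Lie groups and the connecting maps are surjective. Each component of $H_{n+1}$ maps onto a component of $H_n$. We can therefore choose one point in each component of each $H_n$, compatibly with the connecting maps. In the limit this gives a continuous section $\gamma:P\to H$ whose composition with each $H\to H_n$ is locally constant. We identify $H$ with $P\times H^0$ by $(p,h)\mapsto\gamma(p)h$. Then
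\begin{equation}\label{skew}
T(p,h)=(\bar Tp,\ c(p)\alpha(h)),\qquad c(p)=\gamma(\bar Tp)^{-1}T(\gamma(p))\in H^0.
\end{equation}
A Lie group has no small subgroups, so the composition of $\alpha$ with $H\to H_n$ factors through some $H_{n'}$. Hence $p\mapsto g(c(p))$ is locally constant for each $g\in G$. When $H$ is connected we take $\gamma=1$, so that $c=\lambda$.

Let $\Lambda$ be the exterior algebra of $G$, with the product written as juxtaposition. Let $M=M_0\oplus M_1$ be the group of locally constant functions $P\to\Lambda$, graded by parity. The Chern character maps the $K$-theory of a torus isomorphically onto its integral cohomology, so by continuity it identifies $K_i(C(H))$ with $M_i$.

Let $G'\subseteq G$ be finitely generated with $G'+\phi G=G$. By the Smith normal form, $G'$ has a basis $e_1,\dots,e_r$ such that $G'\cap\phi G$ has a basis $d_1e_1,\dots,d_re_r$ with integers $d_i>0$. We call such a basis \emph{adapted}, and define $f_i\in G$ by $\phi f_i=d_ie_i$. For $I\subseteq\{1,\dots,r\}$ let $e_I$, $f_I$, $d_I$ denote the products over $i\in I$, in increasing order. The elements $e_I$ from all adapted bases span $\Lambda$. Since $\prod_id_i=N_0$, the map
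$$
b_0=N_0(\Lambda\phi)^{-1},\qquad b_0e_I=d_{I^c}f_I,
$$
is an endomorphism of $\Lambda$.

Choose a basis $(v_i)$ of $G/2G$. For $v=\sum s_iv_i$ and $w=\sum t_iv_i$ put
$$
q(v)=\sum_{i<j}s_is_jv_iv_j,\qquad v\circ w=\sum_is_it_iv_i .
$$
For $g_1,\dots,g_k\in G$, read modulo $2$, define
$$
\rho(g_1,\dots,g_k)=\sum_iq(g_i)\prod_{l\neq i}g_l+\sum_{i<j}(g_i\circ g_j)\prod_{l\neq i,j}g_l\ \in\ \Lambda/2\Lambda .
$$
For an adapted basis, let $\rho(e,I)$ and $\rho(f,I)$ be the values of $\rho$ on $(e_i)_{i\in I}$ and $(f_i)_{i\in I}$, and set
\begin{equation}\label{kappa}
\kappa(e_I)=b_0\rho(e,I)+d_{I^c}\,\rho(f,I)+\sum_{j=1}^r(d_j-1)\,d_{(I\cup\{j\})^c}\,f_{I\triangle\{j\}} .
\end{equation}
We show in Lemma \ref{push} that these formulas define a homomorphism $\kappa:\Lambda\to\Lambda/2\Lambda$. We regard $\frac12\kappa$ as a map into $\Lambda\otimes\R/\Z$. For $h\in H^0$ let $\iota_h:\Lambda\to\Lambda\otimes\R/\Z$ be the contraction
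$$
\iota_h(g_1\cdots g_k)=\sum_i(-1)^{i-1}g_i(h)\,g_1\cdots\widehat{g_i}\cdots g_k .
$$
Define an even map $b:M\to M$ and an odd map $\theta:M\to M\otimes\R/\Z$ by
\begin{equation}\label{btheta}
bx(p')=\sum_{\bar Tp=p'}b_0x(p),\qquad
\theta x(p')=\sum_{\bar Tp=p'}\Bigl(\tfrac12\kappa\,x(p)-\iota_{c(p)}b_0x(p)\Bigr).
\end{equation}
Finally, for $i\in\Z/2$, set
\begin{equation}\label{Ki}
\mathcal K_i=\frac{\{(x,\omega)\in M_{i+1}\oplus(M_i\otimes\R):\ bx=x,\ \ \omega\bmod M_i=\theta x\}}{0\oplus(1-b)M_i}.
\end{equation}
The maps $y\mapsto(0,y)$ and $(x,\omega)\mapsto x$ give an exact sequence
\begin{equation}\label{ext}
0\to\coker(1-b|_{M_i})\to\mathcal K_i\to\ker(1-b|_{M_{i+1}})\to0 .
\end{equation}

We shall reduce odd degrees to even ones by passing to $T\times\id$ on $H\times\T$. This replaces $G$ by $G\oplus\Z z$. Add $z$ to the basis of $G/2G$ and to all adapted bases, with $d=1$. Then $\rho(g_1,\dots,g_k,z)=\rho(g_1,\dots,g_k)z$, so that
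\begin{equation}\label{susp}
\kappa(e_Iz)=\kappa(e_I)z,\qquad b(xz)=(bx)z,\qquad\theta(xz)=(\theta x)z.
\end{equation}

\subsection{Differential $K$-theory of tori}

We need the following facts about the even differential $K$-theory ring $\cK(Y)$ of a compact manifold, \cite[Section 2.2]{FL}. A Hermitian vector bundle with unitary connection defines an element of $\cK(Y)$. There are a natural exact sequence
\begin{equation}\label{dk}
K^1(Y)\xrightarrow{\ \ch\ }\Omega^{\rm odd}(Y)/\im d\xrightarrow{\ a\ }\cK(Y)\longrightarrow K^0(Y)\to0
\end{equation}
and a multiplicative curvature map $R$ from $\cK(Y)$ to closed even forms. On bundles $R$ is the Chern character form. Moreover $Ra=d$ and $x\,a(\omega)=a(R(x)\omega)$. For a bundle with connection $V$ on $[0,1]\times Y$,
\begin{equation}\label{htpy}
V|_{1}-V|_{0}=a\Bigl(\int_0^1R(V)\Bigr).
\end{equation}
In particular, a flat line bundle with holonomy $\exp(2\pi i\oint\omega)$ has class $1+a(\omega)$. Taking direct images of bundles and forms along a finite covering $\pi$ gives a homomorphism $\pi_!$ of $\cK$ which commutes with $a$, with $R$ and with base change.

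By a smooth function, form or bundle on $H$ we mean one pulled back from some $H_n$. We put $\cK(H)=\varinjlim\cK(H_n)$, and similarly for $H^0$. The facts above pass to the limit. We identify $g\in G$ with the invariant form $dg$. Then $M\otimes\R$ consists of the forms on $H$ that are invariant on each component, and it equals the de Rham cohomology. By \eqref{dk}, $a$ identifies $M_1\otimes\R/\Z$ with the kernel of $R$.

If $e_1,\dots,e_r$ is an adapted basis, then $\alpha:H^0\to H^0$ is the pull-back of the covering
\begin{equation}\label{cov}
\T^r\to\T^r,\qquad(x_i)\mapsto(d_ix_i).
\end{equation}
The coordinates are the $e_i$ on the source and the $f_i$ on the target. Hence $\alpha_!$ is defined on smooth objects, and it acts as $b_0$ on invariant forms. By \eqref{skew}, $T_!$ is also defined on smooth objects, and it acts as $b$ on $M\otimes\R$.

Let $\mathcal P$ be the Poincar\'e bundle on $\T^2=\R^2/\Z^2$. Its sections are the functions $u$ on $\R^2$ with
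$$
u(x_1+1,x_2)=e^{2\pi ix_2}u(x_1,x_2),\qquad u(x_1,x_2+1)=u(x_1,x_2),
$$
and its connection is $d-2\pi i\,x_1dx_2$. Its Chern form is $dx_1dx_2$. Its holonomy is $e^{2\pi it}$ on the circle $x_1=t$, it is $e^{-2\pi it}$ on the circle $x_2=t$, and it is $-1$ on the diagonal. For $k$ even and $g_1,\dots,g_k\in G$ define
$$
\langle g_1,\dots,g_k\rangle=\prod_{l=1}^{k/2}\bigl((g_{2l-1},g_{2l})^*\mathcal P-1\bigr)\in\cK(H^0).
$$
This class has curvature $g_1\cdots g_k$.

\begin{lemma}\label{symbols}
\begin{enumerate}
\item[i)] A permutation of the entries multiplies $\langle g_1,\dots,g_k\rangle$ by its sign.
\item[ii)] $\langle g,g,g_3,\dots,g_k\rangle=a(\frac12\,gg_3\cdots g_k)$.
\item[iii)] $\langle g+g',g_2,\dots\rangle=\langle g,g_2,\dots\rangle+\langle g',g_2,\dots\rangle+a(\frac12\,gg'g_2\cdots g_k)$.
\item[iv)] Pull-back along translation by $h\in H^0$ adds $a(\iota_h(g_1\cdots g_k))$ to $\langle g_1,\dots,g_k\rangle$.
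\item[v)] For an adapted basis and a set $I$ of even cardinality,
$$
\alpha_!\langle(e_i)_{i\in I}\rangle=d_{I^c}\langle(f_i)_{i\in I}\rangle+a\Bigl(\tfrac12\sum_j(d_j-1)\,d_{(I\cup\{j\})^c}\,f_{I\triangle\{j\}}\Bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
When $k$ is even, a class on $\T^k$ is determined by its curvature and its restrictions to the subtori $\{x_i=0\}$. Indeed, a class with zero curvature is $a$ of an odd invariant form, and every odd monomial omits a coordinate.

The class $\langle x_1,\dots,x_k\rangle$ vanishes on all these subtori, and i) follows. For $k=2$, statements ii) and iv) follow from the holonomies of $\mathcal P$. The general cases follow by multiplication, using $x\,a(\omega)=a(R(x)\omega)$.

The bundles $(x_1+x_2,x_3)^*\mathcal P$ and $(x_1,x_3)^*\mathcal P\otimes(x_2,x_3)^*\mathcal P$ on $\T^3$ have the same curvature and trivial holonomy on the three axes. They are therefore isomorphic, and
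$$
\langle g+g',g_2\rangle=\langle g,g_2\rangle+\langle g',g_2\rangle+\langle g,g_2,g',g_2\rangle .
$$
By i) and ii) the last term is $a(\frac12gg'g_2)$. Multiplication by $\langle g_3,\dots,g_k\rangle$ gives iii).

For v), write \eqref{cov} as a product of coverings of two-tori, one for each consecutive pair in $I$, and of circles, one for each $j\notin I$. Direct images respect external products. On the $j$th circle the direct image of $1$ is the sum of the flat line bundles whose holonomies are the $d_j$th roots of unity. This equals
$$
d_j+a\bigl(\tfrac12(d_j-1)f_j\bigr).
$$
For a pair $i,j$, the direct image of $\langle e_i,e_j\rangle$ has curvature $f_if_j$. The circle $f_i=0$ is covered by the circles $e_i=l/d_i$, $0\leq l<d_i$, so the restriction to it is $\sum_la(\frac l{d_i}f_j)=a(\frac12(d_i-1)f_j)$. The circle $f_j=0$ is treated in the same way. Hence this direct image is
$$
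\langle f_i,f_j\rangle+a\bigl(\tfrac12(d_i-1)f_j+\tfrac12(d_j-1)f_i\bigr).
$$
Multiplying all the factors gives v). Signs play no role in the terms of order two.
\end{proof}

\begin{lemma}\label{push}
Formula \eqref{kappa} defines a homomorphism $\kappa:\Lambda\to\Lambda/2\Lambda$. There is a homomorphism $s:M_0\to\cK(H)$ such that $Rs(x)=x$ and
$$
T_!s(x)=s(bx)+a(\theta x).
$$
\end{lemma}

\begin{proof}
The function $\rho$ is symmetric. Since $q(v+w)=q(v)+q(w)+vw$ and $v\circ v=v$, we have
\begin{align*}
\rho(g+g',g_2,\dots)&=\rho(g,g_2,\dots)+\rho(g',g_2,\dots)+gg'g_2\cdots g_k,\\
\rho(g,g,g_3,\dots)&=gg_3\cdots g_k .
\end{align*}
By Lemma \ref{symbols} i)--iii), the expression
$$
s(g_1\cdots g_k)=\langle g_1,\dots,g_k\rangle+a\bigl(\tfrac12\rho(g_1,\dots,g_k)\bigr)
$$
is therefore multilinear and alternating. It defines a homomorphism $s:\Lambda^{\rm even}\to\cK(H^0)$. By v),
$$
\alpha_!s(e_I)-s(b_0e_I)=a\bigl(\tfrac12\kappa(e_I)\bigr).
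$$
The left-hand side is additive in $e_I$ and does not depend on the adapted basis, and $a$ is injective on $\Lambda^{\rm odd}\otimes\R/\Z$. Hence $\kappa$ is a well-defined homomorphism in even degrees. By \eqref{susp} the same holds in odd degrees.

Extend $s$ to $M_0$ by applying it over each set in a finite clopen partition of $P$. By iv), the direct image under translation by $c(p)$ changes $s(y)$ to $s(y)-a(\iota_{c(p)}y)$, and it fixes classes with zero curvature. The formula for $T_!s(x)$ now follows from \eqref{skew} and \eqref{btheta}.
\end{proof}

\subsection{The extension problem}

Put $B=C(H)$. As a right $B$-module, $E$ is the module of sections of the flat bundle $T_!1$, and tensoring with $E$ is the direct image $T_!$. Consider the mapping torus
$$
C=\bigl\{(f,F)\in B\oplus C\bigl([0,1],\End_B(E\oplus B)\bigr):\ F(0)=0\oplus f,\ F(1)=f\oplus0\bigr\}.
$$
Up to Morita equivalence it is an extension of $B$ by the suspension of $B$, with class $\pm(1-[E])\in KK(B,B)$. In particular there are exact sequences
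\begin{equation}\label{extC}
0\to\coker(1-b|_{M_i})\to K_{i+1}(C)\to\ker(1-b|_{M_{i+1}})\to0 .
\end{equation}

\begin{lemma}\label{torus}
There are isomorphisms $K_{i+1}(C)\simeq\mathcal K_i$ which identify \eqref{extC} with \eqref{ext}, up to signs.
\end{lemma}

\begin{proof}
Set
$$
D=\frac{\{(\check x,\omega)\in\cK(H)\oplus\Omega^{\rm odd}(H)/\im d:\ T_!\check x-\check x=a(\omega)\}}{\{(a(\eta),\,T_!\eta-\eta):\ \eta\in\Omega^{\rm odd}(H)/\im d\}}.
$$
We claim that the sequence
\begin{equation}\label{extD}
0\to\coker(1-b|_{M_1})\to D\to\ker(1-b|_{M_0})\to0
\end{equation}
is exact, where the maps are $y\mapsto(0,y)$ and the passage to the $K$-theory class of $\check x$. This follows from \eqref{dk}. If the class of $\check x$ is fixed by $b$, then $T_!\check x-\check x\in\im a$, which gives surjectivity. If the class of $\check x$ is zero, the pair is equivalent to $(0,\omega)$ with $a(\omega)=0$, that is, with $\omega\in M_1$. Finally, $(0,y)$ is trivial exactly when $y=T_!\eta-\eta$ with $\eta\in M_1$.

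By Lemma \ref{push}, $(x,\omega)\mapsto(s(x),\omega)$ is a homomorphism $\mathcal K_1\to D$. It is an isomorphism by the five lemma.

We now construct $\Phi:K_0(C)\to D$. The algebra $C$ is an inductive limit of algebras defined over the manifolds $H_n$. Its $K$-theory can therefore be computed from smooth projections and smooth paths of projections. Let $(p,Q)$ be a smooth projection in a matrix algebra over the unitisation of $C$, with scalar part $e$. Give the ranges of $p$ and $Q$ the compressions of the flat connections. Then $Q$ is a bundle with connection on $[0,1]\times H$, with
$$
Q|_0=(e\otimes T_!1)\oplus p,\qquad Q|_1=T_!p\oplus e .
$$
Put $\check x=p-e\in\cK(H)$ and $\omega=\int_0^1R(Q)$. By \eqref{htpy}, $T_!\check x-\check x=a(\omega)$. We set $\Phi(p,Q)=(\check x,\omega)$.

This is additive and vanishes on scalar projections. For a smooth path $(p_u,Q_u)$, $u\in[0,1]$, let $\eta$ be the integral over $u$ of the Chern character form of the bundle $(p_u)_u$. Then $\check x_1-\check x_0=a(\eta)$ by \eqref{htpy}. Stokes' theorem on $[0,1]^2\times H$ gives $\omega_1-\omega_0=T_!\eta-\eta$ modulo exact forms. Hence $\Phi$ is well defined on $K_0(C)$.

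Clearly $\Phi$ is compatible with the maps to $M_0$. On classes from the suspension ideal we have $\check x=0$, and $\omega$ is the odd Chern character. Thus $\Phi$ maps \eqref{extC} to \eqref{extD} and is an isomorphism. This proves that $K_0(C)\simeq\mathcal K_1$.

Now apply this result to $T\times\id$ on $H\times\T$, whose mapping torus is $C\otimes C(\T)$. Our constructions commute with restriction to $H\times\{0\}$. The kernel of the restriction on $K_0(C\otimes C(\T))$ is $K_1(C)$. On the algebraic side the kernel consists of the pairs $(xz,\omega z)$, and it equals $\mathcal K_0$ by \eqref{susp}.
\end{proof}

\begin{thm}\label{K}
Assume that $H^0$ is abelian. Then $K_i(A_T)\simeq\mathcal K_i$ for $i=0,1$, and the unit of $A_T$ corresponds to $(0,1)\in\mathcal K_0$.

If $T$ is injective, let $\tau$ be the trace of $A_T$ given by Haar measure. The isomorphism can then be chosen so that
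\begin{equation}\label{trace}
\tau_*(x,\omega)=\int_P\omega_0\,d\mu ,
\end{equation}
where $\omega_0$ is the component of $\omega$ in degree zero and $\mu$ is Haar measure.
\end{thm}

\begin{proof}
By Pimsner's results, \cite[Section 4]{Pi}, the inclusion of $B$ in the Toeplitz algebra of $E$ is a $KK$-equivalence, and the Toeplitz extension gives an exact triangle
$$
B\xrightarrow{\,1-[E]\,}B\to A_T
$$
in the triangulated category $KK$, cf.\ \cite{MN}. The suspension of $C$ is a cone of the same morphism, up to sign. Cones are unique up to isomorphism of triangles. Hence $K_i(A_T)\simeq K_{i+1}(C)$, compatibly with the maps from $K_i(B)$ up to sign. The first assertion follows from Lemma \ref{torus}, after multiplying the isomorphism by $-1$ if necessary.

Let $T$ be injective. Then $\End_B(E\oplus B)=M_2(B)$. A path of real rank one projections from $0\oplus1$ to $1\oplus0$ exhibits $C(Y)$ as a full corner of $C$, where $Y$ is $[0,1]\times H$ with $(0,x)$ glued to $(1,Tx)$. In this case we use Connes' Thom isomorphism $K^1(Y)\simeq K_0(A_T)$, cf.\ \cite{Co} and \cite[Sections 10.4 and 10.10]{Bl}. It is compatible with the maps from $K_0(B)$ up to sign, and it carries $\tau_*$ to $\pm w$, where
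$$
w[u]=\frac1{2\pi i}\int_H\int_0^1\partial_t\log\det u(t,x)\,dt\,d\mu(x).
$$

Represent the bundle on $Y\times\T$ with clutching function $u$ by a smooth projection, and let $c_1$ be its first Chern form. On the group $D$ for $H\times\T$ consider the functional which integrates the one-form part of $\omega$ round $\{x\}\times\T$ and then averages over $x\in H$. It is well defined because $\mu$ is $T$-invariant. On $\mathcal K_0$ it is the right-hand side of \eqref{trace}. On the image of $[u]$ its value is the average of $\int_{[0,1]\times\{x\}\times\T}c_1$. Up to a fixed sign this is $w[v]$, where $v:Y\to U(1)$ is the holonomy of the determinant bundle round $\T$. Since $v$ is homotopic to $(\det u)^{\pm1}$, formula \eqref{trace} holds up to a global sign. Evaluation on the unit shows that the sign is $+$.
\end{proof}

\section{The $C^*$-algebras of strongly transitive affine surjections}\label{last}

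\subsection{The classification}

\begin{thm}\label{main}
Let $T$ be a strongly transitive affine local homeomorphism of an infinite compact metrizable group $H$. Then $H^0$ is abelian, $A_T$ is a unital, simple, separable and nuclear $C^*$-algebra satisfying the UCT, and
$$
\bigl(K_0(A_T),[1],K_1(A_T)\bigr)\simeq\bigl(\mathcal K_0,(0,1),\mathcal K_1\bigr),
$$
where $\mathcal K_i$ is given by \eqref{Ki}. Furthermore:
\begin{itemize}
\item[A)] If $T$ is not injective, $A_T$ is purely infinite.
\item[B)] If $T$ is injective, $A_T$ is $\mathcal Z$-stable and has a unique tracial state $\tau$. The map $\tau_*$ is given by \eqref{trace}, and $K_0(A_T)^+=\{0\}\cup\{\tau_*>0\}$.
\end{itemize}
Two such algebras are isomorphic if and only if they fall under the same case and their triples $(\mathcal K_0,(0,1),\mathcal K_1)$ are isomorphic, by an isomorphism which in case B) preserves $\tau_*$.
\end{thm}

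\begin{proof}
The first statements follow from Section \ref{def} and Theorems \ref{st} and \ref{K}. Statement A) is Theorem \ref{pi}.

In case B), $T=T_\infty$ is minimal and uniquely ergodic by Theorem \ref{st}. It has no periodic points, so $\tau$ is the only tracial state. A uniquely ergodic system has mean dimension zero, \cite{LW}, and the crossed product by a minimal homeomorphism of mean dimension zero is $\mathcal Z$-stable, \cite{EN}. The order on $K_0$ is then determined by the trace, \cite{Ro}.

The last assertion is the classification theorem: unital, simple, separable, nuclear, $\mathcal Z$-stable $C^*$-algebras satisfying the UCT are classified by $K$-theory, the class of the unit, the traces and their pairing with $K_0$. See \cite{Ph} for case A), and \cite{TWW} or \cite[Theorem A]{CGSTW} for case B).
\end{proof}

\subsection{Lie groups and profinite groups}

The end terms of \eqref{ext} can be described without reference to $P$ or to $\lambda$. Put $\beta=N(\Lambda\phi)^{-1}$. Let $\mathcal M$ be the set of indices of the open normal subgroups $K\subseteq H$ with $\alpha^{-1}(K)=K$, directed by divisibility.

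\begin{prop}\label{ends}
If $T$ is strongly transitive, there are graded isomorphisms
$$
\ker(1-b)\simeq\bigcup_{m\in\mathcal M}\ker(1-\beta^m),\qquad
\coker(1-b)\simeq\varinjlim_{m\in\mathcal M}\Lambda/(1-\beta^m)\Lambda .
$$
For $m\mid m'$ the connecting map is $1+\beta^m+\dots+\beta^{m'-m}$. The class of the unit is represented by $1\in\Lambda$ at $m=1$.
\end{prop}

\begin{proof}
Let $\bar\alpha$ be the endomorphism of $P$ induced by $\alpha$, let $P_e$ be the image of $H_e$ in $P$, and let $M'\subseteq M$ consist of the $P_e$-invariant functions. An element $x\in M$ is invariant under some open normal subgroup $J$ of $P$, and $J\ker\bar\alpha^n=JP_e$ for large $n$. The function
$$
p\mapsto b^nx(\bar T^np)=b_0^n\sum_{k\in\ker\bar\alpha^n}x(pk)
$$
is then $P_e$-invariant, so $b^nx\in M'$. Also $bx(\bar Tp)=\beta x(p)$ for $x\in M'$, because $\ker\bar\alpha$ has order $N/N_0$. Thus $b$ preserves $M'$ and is locally nilpotent on $M/M'$. Hence $1-b$ is bijective on $M/M'$, and we may replace $M$ by $M'$.

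By Theorem \ref{st}, $P/P_e$ is the inverse limit of the finite groups $H/K$ above, and $T$ permutes each of them cyclically. Thus $M'=\bigcup_{m\in\mathcal M}C(\Z/m,\Lambda)$, with $bx(k+1)=\beta x(k)$. On $C(\Z/m,\Lambda)$ the map $x\mapsto x(0)$ identifies $\ker(1-b)$ with $\ker(1-\beta^m)$. The map $x\mapsto\sum_{k=0}^{m-1}\beta^kx(-k)$ identifies $\coker(1-b)$ with $\Lambda/(1-\beta^m)\Lambda$. Now pass to the limit.
\end{proof}

\begin{cor}\label{free}
Let $T$ be strongly transitive, and assume that $H^0$ is a torus of finite (possibly zero) or infinite dimension. Then
$$
K_i(A_T)\simeq\coker(1-b|_{M_i})\oplus\ker(1-b|_{M_{i+1}}),
$$
with the unit in the first summand. If $N\geq2$, the algebra $A_T$ depends only on $\alpha$.
\end{cor}

\begin{proof}
The groups $G$ and $C(P,\Z)$ are free. Hence so are $M$ and its subgroup $\ker(1-b)$, and \eqref{ext} splits. Apply Proposition \ref{ends} and Theorem \ref{main}.
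\end{proof}

For example:
\begin{itemize}
\item[A)] If $H$ is a Lie group with $m$ components, then
\begin{align*}
K_0(A_T)&\simeq\coker(1-\beta^m|_{\Lambda^{\rm even}})\oplus\ker(1-\beta^m|_{\Lambda^{\rm odd}}),\\
K_1(A_T)&\simeq\coker(1-\beta^m|_{\Lambda^{\rm odd}})\oplus\ker(1-\beta^m|_{\Lambda^{\rm even}}).
\end{align*}
For $m=1$ this recovers the formulas for tori in \cite{AT}, \cite{CV}, \cite{EHR} and \cite{Rei}.
\item[B)] If $H$ is profinite, then $K_1(A_T)=0$ and $K_0(A_T)\simeq\varinjlim_{m\in\mathcal M}\Z/(N^m-1)$.
\end{itemize}

\subsection{Affine maps with the same linear part}

Andersen and Thomsen proved two statements about a non-injective linear part $\alpha$ on a path-connected, finite-dimensional abelian group, \cite[Theorem 3.3 b) and Corollary 3.4]{AT}. All strongly transitive maps with linear part $\alpha$ have the same algebra, and $A_T\simeq A_\alpha$ when $T$ is exact. They asked whether these statements remain true for disconnected groups. By Lemma \ref{factor} b) the second holds for every compact metrizable group. By Corollary \ref{free} the first holds whenever $H^0$ is a torus. In general the first is false.

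\begin{example}\label{counter}
Let $G_1=\Z[\frac12]$ and $H=\T\times\widehat{G_1}$, so that $G=\Z e\oplus G_1$. Fix an irrational number $\vartheta$. For a character $\chi$ of $G_1/\Z$ define $\lambda\in\widehat{G_1}$ by $\lambda(r)=\vartheta r+\chi(r)\bmod\Z$. In additive notation, put
$$
T(x,y)=(2x,\ y+\lambda).
$$
Here $H_\infty=\widehat{G_1}$. Since $\chi$ takes values in $\Q/\Z$, the character $\lambda$ is injective. Hence $T_\infty$ is minimal and $T$ is strongly transitive.

We have $M_0=\Z\oplus G_1e$ and $M_1=G_1\oplus\Z e$. On each of these groups $b$ equals $2$ on the first summand and $1$ on the second. As $G_1e$ is $2$-divisible, $\kappa$ vanishes on it, and $\theta(re)=-\lambda(r)e$. Therefore
$$
K_1(A_T)\simeq\{(r,t)\in G_1\times\R:\ t\bmod\Z=-\lambda(r)\}.
$$
The substitution $t\mapsto-t-\vartheta r$ identifies this group with
$$
L_\chi=\{(r,t)\in G_1\times\Q:\ t\bmod\Z=\chi(r)\}.
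$$
The characters $\chi$ form a copy of the $2$-adic integers, and different characters give different rank two subgroups of $\Q^2$. An isomorphism between two such subgroups comes from the countable group $Gl_2(\Q)$. So we obtain continuum many non-isomorphic algebras with the same linear part.

For a disconnected example, take $T'(k,h)=(k+1,Th)$ on $\Z/2\times H$. It is strongly transitive because $2\lambda$ is injective. Now $b$ also interchanges the two points of $P$. The summand $C(P,G_1)$ of $M_1$ contributes $G_1/3G_1\simeq\Z/3$ to the cokernel. On the summand $C(P,\Z e)$, passing to the cokernel amounts to summing over $P$. Hence \eqref{Ki} gives $K_1(A_{T'})\simeq\Z/3\oplus L_{2\chi}$, and again there are continuum many isomorphism classes.
\end{example}

Finally, we show that the term $\frac12\kappa$ in \eqref{btheta} is needed for the extension \eqref{ext}.

\begin{example}\label{kappaex}
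Let $R_k\subseteq\Q$ be generated by the numbers $p^{-k}$, $p$ an odd prime. Let $G=\Z^6\otimes R_1$, so that $\Lambda^kG=\Lambda^k\Z^6\otimes R_k$. Denote the basis of $\Z^6$ by $u_1,u_2,u_3,w_1,w_2,w_3$, and use it also as the basis of $G/2G$. Define $\psi=\phi^{-1}$ by
$$
\psi u_1=u_1,\qquad\psi u_2=u_2+u_1,\qquad\psi u_3=u_3+u_2,
$$
and by the same formulas on the $w_i$. Let $\lambda=\ell\bmod\Z$, where $\ell:G\to\R$ is a homomorphism for which $1,\ell(u_1),\ell(w_1)$ are rationally independent. By Theorem \ref{st} this defines a minimal affine homeomorphism of $\widehat G$. The contraction term of $\theta$ lifts to a homomorphism into $M\otimes\R$, so without $\kappa$ the sequence \eqref{ext} would split. We show that it does not split for $i=1$.

The element $y=u_1w_3+u_3w_1-u_2w_2+u_1w_2$ is fixed by $b=\Lambda\psi$. Hence so is $x=y^2/2\in\Lambda^4\Z^6$, and modulo $2$
$$
x=u_1u_3w_1w_3+u_1u_3w_1w_2+u_1u_2w_2w_3+u_2u_3w_1w_2 .
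$$
Define $\xi:\Lambda\to R_3$ as follows. It sends $u_iw_jw_k$ to the sign of $(i,j,k)$ if this is a permutation of $(1,2,3)$, and it vanishes on all other monomials. Then $\xi b=\xi$, because both blocks of $\psi$ have determinant one.

By \eqref{kappa}, the value of $\kappa$ on a monomial in distinct basis vectors is $\rho$ applied to their images under $\psi$. In $\kappa(x)$ only the $\circ$-products of two $u$-factors are seen by $\xi$. Since
$$
\psi u_1\circ\psi u_3=0,\qquad\psi u_1\circ\psi u_2=u_1,\qquad\psi u_2\circ\psi u_3=u_2,
$$
we find that
$$
\xi\kappa(x)=\xi(u_1\,\psi w_2\,\psi w_3)+\xi(u_2\,\psi w_1\,\psi w_2)=1\pmod 2 .
$$
A splitting of \eqref{ext} would send $rx$, $r\in R_4$, to a class $(rx,\omega_r)$. Let $\iota_\ell$ be the real contraction with $\ell$. Then $r\mapsto2\xi(\omega_r+\iota_\ell(rx))$ would be a homomorphism $R_4\to R_3$ whose value at $1$ is not in $2R_3$. This is impossible because $\Hom(R_4,R_3)=0$.
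\end{example}

\end{document}
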